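\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ve{\varepsilon}
\def\vp{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Dupin hypersurfaces with constant mean curvature:\\ a local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyaoka proved that a closed proper Dupin hypersurface with constant mean curvature in the sphere is isoparametric if it has $g=3$ principal curvatures, if $g=4$ and its scalar curvature is constant, or if $g=4,6$ and its Lie curvatures are constant. We remove all global assumptions. We classify the pieces of Dupin hypersurfaces with constant mean curvature which have either $g\le4$, with arbitrary multiplicities, or constant Lie curvatures, with arbitrary $g$. They are the isoparametric hypersurfaces, the cones over minimal isoparametric hypersurfaces, and three families of non-minimal tubes. In particular, Chern's conjecture holds locally for Dupin hypersurfaces with $g\le 4$. The proof studies the complex points at infinity of the curvature leaves.
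\end{abstract}

\section{Introduction}

A hypersurface of the sphere $S^{n+1}$ is isoparametric when its principal curvatures are constant. The theory goes back to Cartan \cite{C}, and M\"unzner \cite{Mu} showed that the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$. Such a hypersurface has constant mean curvature (CMC) and constant scalar curvature (CSC). A converse is expected.

\smallskip\noindent
{\bf Chern's conjecture:} {\em Every closed minimal CSC hypersurface of $S^{n+1}$ is isoparametric.}

\smallskip
We call a hypersurface {\em weak Dupin} if, on the open dense set where the multiplicities are locally constant, each principal curvature is constant along its own principal directions. We call it {\em Dupin} if in addition the multiplicities are constant. The cross ratios of four distinct principal curvatures are the {\em Lie curvatures} \cite{M2}. We write CLC when $g\ge4$ and all of them are constant.

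Miyaoka \cite[Theorem 1.1]{M3} proved that a closed CMC Dupin hypersurface is isoparametric in four cases: (i) $g=3$, (ii) $g=4$ with CSC, (iii) $g=4$ with CLC, and (iv) $g=6$ with CLC. Recently Tang, Tao and Zhou \cite{TTZ} removed CSC and CLC for closed embedded Dupin hypersurfaces, and replaced the mean curvature by any strictly monotone function of the principal curvatures. Both proofs rest on the tautness of closed Dupin hypersurfaces \cite{Th1}.

Much less is known locally, where Dupin hypersurfaces exist with any $g$ and any multiplicities \cite{P}. For $g=3$, minimal hypersurfaces are studied in \cite{M1}, and irreducible Dupin hypersurfaces are classified up to Lie equivalence in \cite{CJ}. The corresponding classification for $g=4,6$ under CLC is obtained in \cite{GLWXZ}. Lie equivalence, however, does not preserve the mean curvature. Chen and Li \cite{CL} prove that CMC and CSC force a hypersurface with $n\ge4$ and $g\le3$ to be isoparametric. For $g=4$, Cheng, Chen and Li \cite{CCL} need the trace of the cube of the shape operator to be constant as well, even in the Dupin case.

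Our main result assumes neither completeness nor embeddedness. We denote by $H$ the trace of the shape operator.

\begin{Th}\label{tmain}
Let $M$ be a connected CMC Dupin hypersurface of $S^{n+1}$. Assume that $g\le 4$ or that $M$ has CLC. Then $M$ is congruent to an open part of one of the following.
\begin{enumerate}
\item[\textup{(I)}] An isoparametric hypersurface.
\item[\textup{(II)}] A cone $\{(x',x'')\in S^{n+1}\mid x'\neq0,\ x'/|x'|\in M_0\}$, where $\R^{n+2}=U\oplus U^\perp$ with $U^\perp\ne0$, and $M_0$ is a minimal isoparametric hypersurface of the unit sphere of $U$ with $2,3,4$ or $6$ principal curvatures. Here $H=0$, and $g=3,3,5$ or $7$, respectively.
\item[\textup{(III)}] The regular part of the tube of radius $r$ over one of the submanifolds $F$ below. Here $g=4$, $H=n\cot r\neq0$, and the Lie curvature is not constant.
\end{enumerate}
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}\hline
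$F$ & $m$ & $n$ & $\cot r$ & \textup{multiplicities}\\ \hline
$\frac1{\sqrt3}(S^m\times S^m\times S^m)$ & $\ge1$ & $3m+1$ & $1/\sqrt2$ & $1,m,m,m$\\[3pt]
$\frac1{\sqrt5}S^{3m}\times\frac2{\sqrt5}\F P^2$ & $1,2,4,8$ & $6m+1$ & $1/2$ & $m+1,3m,m,m$\\[3pt]
$\F P^3$ & $1,2,4$ & $6m+1$ & $1/\sqrt8$ & $3m+1,m,m,m$\\ \hline
\end{tabular}
\end{center}
In the table, $\F P^k$ is the Veronese embedding, in the unit sphere, of the projective space over the division algebra of dimension $m$. Conversely, all these hypersurfaces are CMC and Dupin.
\end{Th}

For instance, the first family in (III) contains the hypersurface $|x_1|+|x_2|-|x_3|=1$ of $S^{3m+2}$, where $x_j\in\R^{m+1}\setminus\{0\}$. The cones and the tubes have unbounded curvature, and we obtain:

\begin{Cor}\label{cmain}
Let $M$ be a connected immersed CMC weak Dupin hypersurface of $S^{n+1}$, and let $g$ be the largest number of distinct principal curvatures. Then $M$ is isoparametric
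\begin{enumerate}
\item[\textup{(i)}] if $M$ is complete, and $g\le4$ or $M$ has CLC;
\item[\textup{(ii)}] if $M$ has CSC, and $g\le4$ or $M$ has CLC;
\item[\textup{(iii)}] if $g=4$, and $M$ is minimal or has CLC;
\item[\textup{(iv)}] if $g=6$ and $M$ has CLC.
\end{enumerate}
\end{Cor}

Thus parts (ii), (iii) and (iv) of Miyaoka's theorem hold for arbitrarily small pieces, and the cones are the only local exceptions to part (i). By contrast, the tubes show that the theorem of \cite{TTZ} fails locally even when $H\ne0$. Corollary \ref{cmain} (i) allows the multiplicities to vary, so it applies to all taut hypersurfaces with $g\le4$ (see \cite{W}), which are not covered by \cite{M3} or \cite{TTZ}. A multiple principal curvature always satisfies the Dupin condition \cite{CR}, so that condition may be omitted when all multiplicities exceed one. We do not treat $g\ge5$ without CLC. In particular, we do not recover the general closed case $g=6$ of \cite{TTZ}.

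In \S\ref{spre} we recall that the other principal curvatures along a leaf are governed by a linear family of symmetric operators. In \S\ref{sinf} we examine this family at the complex points at infinity of the leaf, which takes the place of tautness. In \S\ref{sg4} and \S\ref{sclc} we show that at most one curvature foliation can change the principal curvatures. The classification is completed in \S\ref{sproof}.

\section{Preliminaries}\label{spre}

Let $x:M\to S^{n+1}$ be a connected CMC Dupin hypersurface with unit normal $\nu$ and shape operator $A$, so that $d\nu=-dx\circ A$. Let $\la_1,\dots,\la_g$ be the distinct principal curvatures, with multiplicities $m_j$ and curvature distributions $D_j$. A CMC hypersurface is real analytic. Hence an identity on an open set holds everywhere, and we shrink $M$ freely. ``Generic'' means outside a nowhere dense analytic subset.

We say that the index $i$ {\em moves} $j$ if $d\la_j|_{D_i}\not\equiv0$, and that $i$ is {\em active} if it moves some index. No index moves itself, and by CMC an active index moves at least two others. The hypersurface is isoparametric exactly when no index is active. This is always so when $g\le2$.

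\subsection{The family of operators on a leaf}

The following description of an envelope of spheres is classical; compare \cite{CR}, \cite{M2}. Fix $i$ and put $\la=\la_i$. In the Minkowski space $\R^{n+2}\oplus\R$, with last coordinate $w$, put
$$
X=(x,1),\qquad Y=(\nu+\la x,\la).
$$
Then $\ip YY=1$, $\ip XX=\ip XY=0$, and
\begin{equation}\label{dY}
dY(v)=(\la-\la_j)\,dX(v)+v(\la)X,\qquad v\in D_j.
\end{equation}
Thus $Y$ descends to a spacelike immersion of the local leaf space $F=M/D_i$ into the de Sitter space. We give $F$ the induced metric. The normal bundle $\N$ is Lorentzian of rank $m_i+2$, and $X$ identifies $M$ with an open subset of the sphere bundle
$$
\{X\in\N\mid \ip XX=0,\ w(X)=1\}.
$$
The leaves of $D_i$ lie in its fibers. Put $\N_0=\N\cap\ker w$. The center of a fiber is the vector $o\in\N$ with $o\perp\N_0$ and $w(o)=1$.

For a normal field $Z$, define the symmetric operator $B(Z)$ on $TF$ by $(dZ)^\top=dY\circ B(Z)$. It depends linearly on $Z$. We put
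$$
B_o=B(o),\qquad \eta=\nabla\la\in TF,\qquad b=\frac{\la}{1+\la^2},\qquad c=n\la-H.
$$
By (\ref{dY}), $D_i^\perp$ is the horizontal distribution of the normal connection on the bundle of null lines. Moreover, $B=B(X)$ has the eigenvalues
$$
\mu_j=\frac1{\la-\la_j},\qquad j\ne i,
$$
whose eigenspaces are the projections of the $D_j$. Let $\Pi_j$ be the corresponding spectral projections. For a function $\vp$ on the sphere bundle, $\nabla\vp\in TF$ denotes its horizontal gradient. The CMC and Dupin conditions become
\begin{equation}\label{basic}
\sum_{j\ne i}\frac{m_j}{\mu_j}=c,\qquad \Pi_j\nabla\la_j=0 .
\end{equation}

\begin{Lem}
For $u\in TF$ and a normal field $Z$, we have
\begin{align}
u(w(Z))&=\ip{B(Z)\eta}{u}+w(\nabla^\perp_uZ),\label{dw}\\
\nabla_u\eta&=(1+\la^2+|\eta|^2)B_ou-\la u.\label{hess}
\end{align}
\end{Lem}

\begin{proof}
The first formula follows from $\la=w(Y)$. For the second, the constant vector $q=(0,1)$ satisfies $w=-\ip q{\cdot}$ and $\ip qq=-1$. Hence
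$$
q=-\la Y-dY(\eta)+(1+\la^2+|\eta|^2)\,o.
$$
The tangential part of $dq=0$ is (\ref{hess}).
\end{proof}

Suppose that $\la=\cot r$ is constant, $0<r<\pi$. Then $F$ is identified with the focal submanifold $y=\cos r\,x+\sin r\,\nu$, and $M$ lies in the tube of radius $r$ over it. The normal bundle of $y$ is $\N_0$. For $\xi\in\N_0$, the operator $B(\xi)$ is a constant multiple of the shape operator of $y$, and (\ref{hess}) gives
\begin{equation}\label{tube}
B(o+\xi)=b+B(\xi).
\end{equation}

\subsection{Submanifolds with constant principal curvatures}

A submanifold has {\em constant principal curvatures} if the eigenvalues of its shape operators are constant along every parallel normal field over every curve. We need the following results; see also \cite{BCO}.

\smallskip\noindent
{\bf Fact 1} (\cite{HOT}, \cite{Te1}, \cite{Te2}). A submanifold $F\subset S^{n+1}$ has constant principal curvatures if and only if it is locally a parallel manifold, possibly focal, of a compact isoparametric submanifold of $\R^{n+2}$ centered at the origin. In that case, a point $y_0\in F$ and any normal vector at $y_0$ lie in a normal space $\fa$ of the isoparametric submanifold. The space $\fa$ carries a finite reflection group $W$, whose mirrors $\al=0$ have multiplicities $m_\al$. We choose one root $\al$ for each mirror. For $\xi\in\fa$, the shape operator of $F$ at $y_0$ has the eigenvalues $-\al(\xi)/\al(y_0)$ with multiplicities $m_\al$, where $\al$ runs over the roots with $\al(y_0)\ne0$.

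\smallskip\noindent
{\bf Fact 2} (\cite{C}, \cite{Te1}, \cite{Th2}). A $W$-invariant orthogonal splitting of $\fa$ comes from a product decomposition of the isoparametric submanifold. A factor of type $A_1$ is a round sphere. The focal manifolds of a factor of type $A_2$ are Veronese planes $\F P^2$, $m=1,2,4,8$. A factor of type $A_3$ is a principal orbit in the traceless Hermitian $4\times4$ matrices over $\R$, $\C$ or $\mathbb H$.

\section{The points at infinity of a leaf}\label{sinf}

Let $Q\to F$ be the bundle of complex quadrics $\ip ZZ=0$ in $P(\N\otimes\C)$, and put $Q_\infty=Q\cap\{w=0\}$. Inner products and derivatives are extended complex linearly. A function is {\em regular} if it is real analytic and holomorphic on the fibers. Outside $Q_\infty$ we normalize $w(X)=1$ and write $B=B(X)$. The objects $\mu_j$, $\la_j$, $\Pi_j$ continue along the fibers as many-valued algebraic functions, and all differential identities among them persist.

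We call a permutation $\sigma$ of the indices a {\em symmetry} if, whenever a rational function $I(\la_1,\dots,\la_g)$ is constant along $D_a$, the function $I(\la_{\sigma1},\dots,\la_{\sigma g})$ is constant along $D_{\sigma a}$. The symmetries form a group which preserves the relation ``moves''.

\begin{Lem}\label{lpoly}
On each fiber, $\chi(\mu)=\prod_{j\ne i}(\mu-\mu_j)$ has rational coefficients. In every monic factor of $\chi$ over the function field, the $d$-th elementary symmetric function of the roots is a real polynomial of degree at most $d$. The roots of an irreducible factor have the same multiplicity $m_j$, and they are permuted transitively by symmetries which fix $i$ and preserve each factor.
\end{Lem}

\begin{proof}
The polynomial $\chi$ is the square-free part of $\det(\mu-B)$. The homogeneous coordinate ring of a smooth quadric of positive dimension is integrally closed. So the monic factors of $\det(\mu-B(Z))$ are homogeneous polynomials in $(\mu,Z)$. They are real because their roots are real on $M$. The roots of an irreducible factor are permuted transitively by continuation along loops in the fiber. The same loops serve for nearby fibers, so these permutations preserve differential identities.
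\end{proof}

All statements about $Q_\infty$ below refer to a small neighborhood of a generic point $[\zeta]$. We choose a regular representative $Z$ of the points of $Q$ there. Then $w=w(Z)$ is a local equation of $Q_\infty$, and $wB=B(Z)$ is regular. Denote its value on $Q_\infty$ by $N=B(\zeta)$. This complex symmetric operator need not be diagonalizable. After scaling $\zeta$, the curve $z\zeta+o+z^{-1}\bar\zeta$ is a complexified great circle of the fiber, on which
\begin{equation}\label{Bz}
B=zN+B_o+z^{-1}\bar N .
\end{equation}
A real polynomial on a fiber which is bounded near a point of $Q_\infty$ is constant. By (\ref{dw}),
\begin{equation}\label{ideal}
\nabla\vp\in\C\, N\eta\ \text{ on }Q_\infty\qquad\text{if $\vp$ is regular and vanishes on }Q_\infty .
\end{equation}

Call an index $j\ne i$ {\em slow} if $w\mu_j$ tends to $0$ on $Q_\infty$, and {\em fast} otherwise. For a fast index, $\la_j$ tends to $\la$. The sum $\Pi$ of the $\Pi_j$ over the slow indices is regular, since it is the spectral projection of $wB$ for the eigenvalues near $0$. On $Q_\infty$ it is the orthogonal projection to the generalized kernel of $N$, and there we put
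$$
N_0=N\Pi,\qquad \eta_0=\Pi\eta .
$$

The next proposition is our main tool. It is an analogue, at infinity, of Cartan's identity for constant principal curvatures.

\begin{Prop}\label{pkey}
Assume that there are one or two slow indices, and that their $\mu_j$ have finite limits $\be_j$ on $Q_\infty$. Let $\be$ be the mean of the $\be_j$ with weights $m_j$. Then $N_0^2=0$, and the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $\eta\in\im N=(\ker N)^\perp$ on $Q_\infty$, then $b=\be$.
\item[\textup{(2)}] If $N_0\eta=0$ and $\ip{\eta_0}{\eta_0}=0$ on $Q_\infty$, then $b=\be$ or $b=\be_j$ for some slow $j$.
\end{enumerate}
\end{Prop}

\begin{proof}
The product of the operators $w(B-\mu_j)$ over the slow indices annihilates $\im\Pi$. Hence $N_0^2=0$.

Choose a section $\zeta$ of null vectors of $\N_0\otimes\C$ whose covariant derivative in $\N_0$ vanishes at a given point. At that point, (\ref{dw}) gives $\nabla^\perp_u\zeta=-\ip{N\eta}{u}\,o$. The Codazzi equation of $F$ therefore reads
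\begin{equation}\label{cod}
(\nabla_uN)v+\ip{N\eta}uB_ov=(\nabla_vN)u+\ip{N\eta}vB_ou .
\end{equation}
Write $\eta=\eta'+N\xi$, with $\eta'=0$ in case (1) and $\eta'=\eta_0$ in case (2). In both cases $N_0\eta=0$, and $\eta'$ is a null vector in $\ker N$. Thus $\ip{N\eta}\xi=|\eta|^2$, and $\ip{N\eta}u=0$ for $u\in\im\Pi$. For such $u$, (\ref{cod}) gives
$$
\nabla_u\eta=\nabla_u\eta'+(\nabla_\xi N)u+|\eta|^2B_ou+N\nabla_u\xi .
$$
Compare this with (\ref{hess}). The terms with $|\eta|^2$ cancel, and the symmetric operator
$$
E=\Pi\big((1+\la^2)(B_o-b)-\nabla_\xi N\big)\Pi
$$
satisfies
\begin{equation}\label{E}
\ip{Ev}u=\ip{\nabla_u\eta'}v,\qquad u\in\im\Pi,\quad v\in\ker N .
\end{equation}

(1) Here $E$ vanishes on $\ker N$. So $\im E\subset\im N\cap\im\Pi=\im N_0\subset\ker N$, whence $E^2=0$ and $\tr E=0$. Any derivative $\Pi'$ of $\Pi$ exchanges $\im\Pi$ and $\ker\Pi$, so $\tr(\Pi'N)=0$. It follows that $\tr(\Pi\nabla_\xi N)=\xi(\tr N_0)=0$. It also follows that $\tr(\Pi B)$ tends to $\tr(\Pi B_o)$ along (\ref{Bz}). Therefore $\be\tr\Pi=\tr(\Pi B_o)=b\tr\Pi$.

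(2) Since $\eta_0$ is null, (\ref{E}) gives $E\eta_0=0$. We have $(\nabla_\xi N)\eta_0=-N\nabla_\xi\eta_0$, and $N$ is invertible on $\ker\Pi$. Hence $(B_o-b)\eta_0=-N\eta_1$ for some $\eta_1$, and along (\ref{Bz})
$$
(B-b)(\eta_0+z^{-1}\eta_1)=O(z^{-1}).
$$
Suppose that $b$ differs from the $\be_j$. With one slow index, $(B-b)^{-1}$ is bounded. With two slow indices $j,k$, we have
$$
(B-b)^{-1}\Pi=\frac{(\mu_j+\mu_k-b-B)\Pi}{(\mu_j-b)(\mu_k-b)} .
$$
In either case $z^{-1}(B-b)^{-1}$ tends to a multiple of $N_0$. Thus $\eta_0\in\im N_0$, and (1) applies.
\end{proof}

\begin{Lem}\label{lone}
If there is at most one slow index, then $\la$ is constant.
\end{Lem}

\begin{proof}
The sum $\vp$ of the $m_k/\mu_k$ over the fast indices is regular and vanishes on $Q_\infty$. If no index is slow, (\ref{basic}) gives $c=0$, so $\la=H/n$.

Let $j$ be the only slow index. Then $w\mu_j=\tr(\Pi\,wB)/m_j$ is regular and vanishes on $Q_\infty$. So $\mu_j$ is regular and $N_0=0$. By (\ref{basic}),
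$$
m_j\la_j=H-(n-m_j)\la+\vp .
$$
Now $\Pi\nabla\la_j=0$ and (\ref{ideal}) imply $\eta_0=0$. Proposition \ref{pkey} (1) yields $bc=m_j$, that is, $\la(n\la-H)=m_j(1+\la^2)$. As $m_j<n$, $\la$ is constant.
\end{proof}

\begin{Lem}\label{ltwo}
Assume that there are exactly two slow indices $j,k$. Assume also that $\la_j,\la_k$ have finite limits $\la_j^\infty,\la_k^\infty$ on $Q_\infty$, both different from $\la$, and that $\la_j^\infty+\la_k^\infty+2\la$ is constant. Then $N_0\eta=0$.

Moreover, $\la$ is constant in each of the following cases, where $a,a'$ are real constants:
\begin{enumerate}
\item[\textup{(1)}] $\la_j^\infty=a-\la$ and $\la_k^\infty=a'-\la$;
\item[\textup{(2)}] $\la_j^\infty=a-2\la$, $\la_k^\infty=a'$, and $k$ is not active.
\end{enumerate}
\end{Lem}

\begin{proof}
The sum and the product of $\la_j,\la_k$ are meromorphic and bounded, hence regular. The Dupin condition implies
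$$
(\la-B^{-1})\Pi\nabla(\la_j+\la_k)=\Pi\nabla(\la_j\la_k),
$$
as one sees by applying $\Pi_j$ and $\Pi_k$. Here $B^{-1}\Pi=(\mu_j+\mu_k-B)\Pi/(\mu_j\mu_k)$. Multiplying by $w$, we obtain $N_0\nabla(\la_j+\la_k)=0$ on $Q_\infty$. By (\ref{ideal}) and $N_0^2=0$, this means $N_0\eta=0$.

In particular $\Pi\nabla w=O(w)$. Near a generic point of $Q_\infty$, $(\la_j-\la_k)^2$ is a power of $w$ times a nonvanishing regular function. So in cases (1) and (2), $\la_j-\la_j^\infty$ and $\la_k-\la_k^\infty$ have the form $w\vp_1+\sqrt w\,\vp_2$ with $\vp_1,\vp_2$ regular. Their images under $\Pi\nabla$ therefore tend to $0$.

In case (1), both $\Pi\nabla\la_j$ and $\Pi\nabla\la_k$ tend to $-\eta_0$. They are orthogonal, because they lie in $\im\Pi_k$ and $\im\Pi_j$, respectively. In case (2), $\Pi\nabla\la_j$ vanishes identically and tends to $-2\eta_0$. Thus $\ip{\eta_0}{\eta_0}=0$ in both cases.

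By Proposition \ref{pkey} (2), $\la/(1+\la^2)$ equals a fixed linear combination of $1/(\la-\la_j^\infty)$ and $1/(\la-\la_k^\infty)$. As rational functions of $\la$, the latter have only real poles. So this equation for $\la$ is nontrivial.
\end{proof}

\section{CMC Dupin with $g\le4$}\label{sg4}

The aim of this section is the following.

\begin{Prop}\label{pactive}
If $g\le4$, at most one index is active.
\end{Prop}

In \S\S\ref{sstypes}--\ref{sstriple} we derive a contradiction from the assumption
\begin{equation}\label{star}
\text{some index is active, and $\la_i$ is nonconstant for every active $i$.}
\end{equation}
The remaining case is treated in \S\ref{ssconst}.

\subsection{Two types of leaves}\label{sstypes}

\begin{Lem}\label{ltypes}
Under \textup{(\ref{star})} we have $g=4$, and each active index $i$ has one of the following types, where $\{i,j,k,l\}=\{1,2,3,4\}$.
\begin{enumerate}
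\item[\textup{(P)}] It moves exactly $j$ and $k$. We have $m_j=m_k$, the transposition $(jk)$ is a symmetry, and $\mu_j+\mu_k$, $\mu_j\mu_k$ are affine functions on the leaves.
\item[\textup{(T)}] It moves $j,k,l$. We have $m_j=m_k=m_l$, the cycle $(jkl)$ is a symmetry, and the coefficients of $\chi$ are affine functions on the leaves.
\end{enumerate}
\end{Lem}

\begin{proof}
Take a generic leaf of $D_i$. On it $c\neq0$, and the principal curvatures moved by $i$ are nonconstant. By Lemma \ref{lone}, at least two indices are slow. We use Lemma \ref{lpoly} throughout. In particular, a rational root of $\chi$ is affine, and it is slow only if it is constant.

If $g=3$, both indices $j,k\ne i$ are slow, so $\mu_j+\mu_k$ is constant. If $\chi$ is reducible, both roots are constant. Otherwise $c\mu_j\mu_k=m_j(\mu_j+\mu_k)$, and the roots are again constant. This contradicts the activity of $i$.

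So $g=4$, and at most one index is fast. Hence the second symmetric function of the roots of any factor of $\chi$ has degree less than two. If $\chi$ is irreducible, (\ref{basic}) shows that the third symmetric function is a constant multiple of the second. This is type (T).

Otherwise $\chi=(\mu-\mu_l)(\mu^2-\tau\mu+\de)$ with $\mu_l,\tau,\de$ affine. If the quadratic factor splits, two roots are constant, and so is the third by (\ref{basic}). Thus it is irreducible, $m_j=m_k$, and
$$
c=\frac{m_j\tau}{\de}+\frac{m_l}{\mu_l}.
$$
If $\mu_l$ were nonconstant, $\tau$ would be constant and $\de$ nonconstant. The right side would then tend to $0$ at infinity. So $\mu_l$ is constant, and this is type (P).
\end{proof}

\subsection{Type (P)}

\begin{Lem}
Under \textup{(\ref{star})}, all four indices are active and of type \textup{(T)}, and the symmetries act transitively on them.
\end{Lem}

\begin{proof}
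Suppose that some $i$ has type (T). As $\la_i$ is nonconstant, some index moves $i$. By Lemma \ref{ltypes}, some symmetry does not fix $i$. Together with $(jkl)$ it generates a transitive group, and the assertion follows.

Suppose instead that every active index has type (P), and let $i$ move $j,k$. If $l$ moved $i$, it would move exactly one of $j,k$, contrary to the symmetry $(jk)$. Hence $j$ and $k$ move $i$. There are two cases.

(a) The index $j$ moves $i,l$. By the symmetries $(jk)$ and $(il)$, both $j,k$ move $i,l$, and both $i,l$ move $j,k$. Since $m_i=m_l$ and $m_j=m_k$, CMC implies that $\la_i+\la_l$ and $\la_j+\la_k$ are constant.

(b) The index $j$ moves $i,k$. Then $k$ moves $i,j$, and no index moves $l$. So $\la_l$ is constant, and $l$ is not active by (\ref{star}). Since $m_i=m_j=m_k$, the sum $\la_i+\la_j+\la_k$ is constant.

On a generic leaf of $D_i$, in both cases, the factor in
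$$
\mu_j+\mu_k=(2\la-\la_j-\la_k)\,\mu_j\mu_k
$$
is a nonzero constant. So both $\mu_j+\mu_k$ and $\mu_j\mu_k$ are nonconstant affine functions. One of the indices, say $k$, is fast, while $\mu_j$ has a finite nonzero limit. Since $\la_k$ tends to $\la$, the slow pair $j,l$ satisfies Lemma \ref{ltwo} (1) in case (a), and Lemma \ref{ltwo} (2) in case (b). Thus $\la_i$ is constant, a contradiction.
\end{proof}

\subsection{Type (T)}\label{sstriple}

Now all multiplicities equal some $m$. Put $h=H/m$ and $e=4\la-h$. With $\tau=\sum\mu_j$ and $\de=\prod\mu_j$, we have
\begin{equation}\label{chi}
\chi(\mu)=\mu^3-\tau\mu^2+\de(e\mu-1).
\end{equation}
Let $\tau_1,\de_1$ be the values of $w\tau,w\de$ on $Q_\infty$. They do not both vanish identically, since $i$ is active.

We first prepare a formula for derivatives along the other leaves. For an indeterminate $\theta$, put $t=\theta-\la$ and
$$
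\phi(\theta)=\de\prod_{a=1}^4(\theta-\la_a)=t+\tau t^2+e\de t^3+\de t^4 .
$$
Suppose that either $\de$ or $I=\tau-\ga(\la)\de$ is constant along $D_i$, where $\ga$ is a rational function. Then the derivatives of $\phi$ along $D_i$ are multiples of $\psi_\la$, where, respectively,
$$
\psi_s=(\theta-s)^2\quad\text{or}\quad
\psi_s=(\theta-s)^2\big((\theta-s)^2+(4s-h)(\theta-s)+\ga(s)\big).
$$
By the symmetries, for $v\in D_j$ we have $v\phi=\ve\psi_{\la_j}+\ve'\phi$ with scalars $\ve,\ve'$. Write $\psi_s=\sum p_d(s)t^d$ and put $s=\la_j$. The coefficients of $1,t,t^2,t^4$ give
\begin{equation}\label{var}
\begin{aligned}
-v\la&=\ve p_0,& -2\tau\,v\la&=\ve p_1+\ve',\\
v\tau-3e\de\,v\la&=\ve p_2+\ve'\tau,\qquad& v\de&=\ve p_4+\ve'\de .
\end{aligned}
\end{equation}
In the second case $p_4=1$. Eliminating $\ve,\ve'$, and writing $\ga,\ga'$ for $\ga(\la),\ga'(\la)$, we obtain
\begin{equation}\label{R}
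\Pi_j\nabla I=R_j\,\Pi_j\eta,\qquad
R_j=(3e-\ga')\de-2\tau I-\frac{p_2-Ip_1-\ga}{p_0}.
\end{equation}
Both $\nabla I$ and $\eta$ are constant vectors on each leaf of $D_i$.

\begin{Lem}
Neither $\de_1$ nor $\tau_1$ vanishes identically.
\end{Lem}

\begin{proof}
Suppose that $\de_1=0$. Then $\de$ is constant along $D_i$ and $\tau_1\neq0$. In (\ref{var}) we have $p_0=\mu_j^{-2}$, $p_1=2\mu_j^{-1}$ and $p_4=0$. Hence
$$
\nabla\de=2\de(B-\tau)\eta .
$$
The left side is constant on the leaf, so $N\eta=\tau_1\eta$. By (\ref{chi}) there are two slow roots, both tending to $0$. Proposition \ref{pkey} (1) gives $b=0$, so $\la$ is constant, a contradiction.

Suppose that $\tau_1=0$. Then (\ref{R}) holds with $\ga=0$ and $\psi_s=(\theta-s)^3(\theta+3s-h)$. Putting $\mu_j'=(e-3/\mu_j)^{-1}$, we find
$$
R_j=3e\de-2\tau^2+\tau(3\mu_j+\mu_j')-3\mu_j^2-3\mu_j\mu_j' .
$$
Let $z\to\infty$ in (\ref{Bz}), so that $\de$ has exact order $z$. One root of (\ref{chi}) tends to $1/e$, and for it $R_j\sim3e\de$. The other two satisfy $\mu_j^2\sim-e\de$, and for them $R_j\sim6e\de$. For all three roots $\chi'(\mu_j)$ has exact order $z$, so
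$$
\Pi_j=(B-\mu_k)(B-\mu_l)/\chi'(\mu_j)=O(z).
$$
Therefore $|\eta|^2=\sum_jR_j^{-2}\ip{\Pi_j\nabla I}{\nabla I}=O(z^{-1})$. As $\eta$ is real and independent of $z$, it vanishes, again a contradiction.
\end{proof}

Thus there are one fast index $l$ and two slow indices $j,k$. The limits $\be_j,\be_k$ are the roots of
\begin{equation}\label{limits}
\tau_1\mu^2-\de_1(e\mu-1)=0,
\end{equation}
and they are nonzero. As $\la_j^\infty+\la_k^\infty=h-2\la$, Lemma \ref{ltwo} gives $N_0\eta=0$. Its case (1) shows that $\be_j\ne\be_k$. So $\mu_j,\mu_k$ are regular, and
\begin{equation}\label{Pij}
\Pi_j=\frac{(B-\mu_k)\Pi}{\mu_j-\mu_k}
\end{equation}
has at most a simple pole, with residue proportional to $N_0$. Multiplying the Pl\"ucker vector of $\im\Pi_j$ by a power of $w$, we see that this bundle extends regularly across the generic points of $Q_\infty$. Denote its limit by $E_j$, and define $E_k$ in the same way.

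\begin{Lem}\label{lconic}
The vector $\eta$ is orthogonal to $E_j$ and $E_k$.
\end{Lem}

\begin{proof}
Let $\tilde\tau,\tilde\de$ be the functions $\tau,\de$ formed for the index $j$ instead of $i$. They are affine on the leaves of $D_j$. They are regular near $Q_\infty$, where $\la_j$ differs from the other principal curvatures. We show that they map circles of these leaves into conics, whereas on $Q_\infty$ they lie on an irreducible cubic.

Suppose that $\eta$ is not orthogonal to $E_j$. The map $[Y\wedge Z]$ is an immersion in the horizontal directions, also on $Q_\infty$, since its derivative is $dY(v)\wedge Z+Y\wedge dY(B(Z)v)$. Choose $m$ generic real linear forms in $Y\wedge Z$. The differentials of their ratios cut out a line field in $D_j$, both on an open part of $M$ and near $[\zeta]$. Near $[\zeta]$ it is spanned by a regular horizontal field $V$ with $V\la\neq0$. By (\ref{dw}), $Vw$ is divisible by $w$, so $V$ acts on the functions on $Q_\infty$.

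On a leaf of $D_j$ in $M$, we have $Y\wedge X=Y_j\wedge X$ with the constant vector $Y_j=Y+(\la_j-\la)X$. So the integral curves of the line field are plane sections of a round sphere, that is, circles. The six functions
$$
1,\ \tilde\tau,\ \tilde\de,\ \tilde\tau^2,\ \tilde\tau\tilde\de,\ \tilde\de^2
$$
are linearly dependent on each such circle. By continuation, their Wronskian with respect to $V$ vanishes near $[\zeta]$.

On $Q_\infty$ we have $\la_l=\la$. Put $a=1/(\la_j-\la)$ and $\tilde e=4\la_j-h$. Then $V\tilde e=0$, $Va\neq0$, and $1/(\la_j-\la_k)=a/(\tilde ea-2)$. Hence
$$
[1:\tilde\tau:\tilde\de]=[\tilde ea-2:2\tilde ea^2-3a:a^3].
$$
For each fixed $\tilde e$, these three polynomials in $a$ are linearly independent and have no common zero. They parametrize an irreducible cubic, which lies in no conic. So the Wronskian $\mathcal W(a,\tilde e)$ of the six functions with respect to $a$ is not identically zero in $a$. But we have shown that $(Va)^{15}\,\mathcal W=0$ on $Q_\infty$. Applying $V$ repeatedly, we find that all the $a$-derivatives of $\mathcal W$ vanish, a contradiction.
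\end{proof}

\begin{Lem}\label{lP}
Put $\ga(s)=(4s-h)(1+s^2)/(2s)$. Then $I=\tau-\ga(\la)\de$ and the quadratic polynomial
$$
P(\mu)=\chi(\mu)\,\ip{(\mu-B)^{-1}\eta}{\eta}
$$
are constant along $D_i$. On a generic leaf, $P$ has two distinct roots.
\end{Lem}

\begin{proof}
Let $v$ be a regular vector with $N_0v=0$ on $Q_\infty$. By (\ref{Pij}), $\Pi_jv$ and $\Pi_kv$ are regular, with limits in $E_j$ and $E_k$. Hence $\ker N\subset E_j+E_k$. Lemma \ref{lconic} and Proposition \ref{pkey} (1) now give $\be_j+\be_k=2b$. By (\ref{limits}) this means $\tau_1=\ga(\la)\de_1$, so the affine function $I$ is constant on the leaves.

The same remark for $v=\eta$ shows that $\ip{\Pi_j\eta}\eta$ is regular and vanishes on $Q_\infty$. So $P(\mu_j)=\chi'(\mu_j)\ip{\Pi_j\eta}\eta$ is bounded, and likewise $P(\mu_k)$. The leading coefficient of $P$ is $|\eta|^2$, and $\be_j\neq\be_k$. Thus all coefficients of $P$ are bounded near $Q_\infty$. They are real polynomials on the leaf, hence constant.

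At a generic point of $M$, the three components of $\eta$ are nonzero, because all other indices move $i$. So the roots of $P$ strictly interlace those of $\chi$.
\end{proof}

\begin{Prop}\label{pstar}
The assumption \textup{(\ref{star})} is impossible.
\end{Prop}

\begin{proof}
Fix a generic leaf of $D_i$ and a circle (\ref{Bz}) on which $\de$ is nonconstant. For any root $\mu=\mu_j$ of (\ref{chi}), we have
$$
\de=\frac{\mu^2(\mu-I)}{\ga\mu^2-e\mu+1},\qquad \tau=I+\ga\de,\qquad s=\la_j=\la-\frac1\mu .
$$
So $R_j$ in (\ref{R}) is a rational function $R(\mu)$, and
$$
R(\mu)^2P(\mu)=\ip{(B-\mu_k)(B-\mu_l)\nabla I}{\nabla I}.
$$
The right side is bounded when $z$ stays in a compact subset of $\C\setminus\{0\}$, and $z\mapsto\de$ is a proper map of $\C\setminus\{0\}$ onto $\C$. Hence $R^2P$ has no pole at a finite $\mu$ with $\ga\mu^2-e\mu+1\ne0$. The roots of $P$ are simple, so $R$ has no pole there either. Since $\psi_\la(s)=\mu^{-4}(\ga\mu^2-e\mu+1)$, we conclude that
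\begin{equation}\label{last}
p_2(s)-\ga(\la)=I\,p_1(s)\qquad\text{whenever } s\ne0,\ p_0(s)=0,\ \psi_\la(s)\ne0 .
\end{equation}

We claim that, for all but finitely many $\la\in\C$, no number $I$ satisfies (\ref{last}). The existence of such an $I$ is a constructible condition on $\la$, so it suffices to consider large $|\la|$. Replace $\theta,s$ by $\la\theta,\la s$ and divide $\psi_s$ by $\la^4$. As $\la\to\infty$, the rescaled data tend to
$$
\la=1,\qquad\ga=2,\qquad\psi_s=(\theta-s)^2(\theta^2+2s\theta-s^2).
$$
In this limit
$$
p_0=(1-s)^2(1+2s-s^2),\qquad p_1=4-8s^2+4s^3,\qquad p_2=6-4s^2 .
$$
The numbers $s=1\pm\sqrt2$ are simple roots of $p_0$. At them,
$$
\psi_1(s)=8s\ne0,\qquad \frac{p_2-\ga}{p_1}=-\frac{2s}{s+1},
$$
and the last expression takes two different values. These properties persist for large $|\la|$, which proves the claim. Hence $\la$ takes only finitely many values on the generic leaves. So it is constant, contrary to (\ref{star}).
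\end{proof}

\subsection{A constant principal curvature}\label{ssconst}

\begin{proof}[Proof of Proposition \ref{pactive}]
By Proposition \ref{pstar}, we may assume that some active index $i$ has constant $\la=\la_i$. If $g=3$, another active index would have to move $i$, which is impossible. This proves the proposition for $g=3$. With \S\ref{sproof} it also proves Theorem \ref{tmain} for $g=3$, which we may therefore use below.

Let $g=4$. By (\ref{tube}), the antipodal map of a fiber replaces $B$ by $2b-B$. Hence
\begin{equation}\label{both}
\sum_{j\neq i}\frac{m_j}{\mu_j}=c=\sum_{j\ne i}\frac{m_j}{2b-\mu_j}.
\end{equation}

{\em Case $\la\ne0$.} Suppose that $l\ne i$ is active. It moves exactly the remaining indices $j,k$. Differentiating (\ref{both}) along $D_l$ gives $(2b/\mu_j-1)^2=(2b/\mu_k-1)^2$, and so
$$
\frac1{\mu_j}+\frac1{\mu_k}=\frac1b,\qquad\text{that is,}\qquad(\mu_j-b)(\mu_k-b)=b^2 .
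$$
Thus $\la_j+\la_k$ is constant. By CMC along $D_l$ we get $m_j=m_k$, and then $\la_l$ is constant. On a generic fiber, $\mu_l-b$ is therefore the only constant eigenvalue of $B(\xi)$. It is zero, because $B(-\xi)=-B(\xi)$. The other eigenvalues are the roots of $\mu^2-L(\xi)\mu+b^2$, where $L=\tr B(\xi)/m_j$ is linear. At a real point of the fiber with $L=0$ these roots are not real, a contradiction.

{\em Case $\la=0$.} Here (\ref{both}) gives $c=0$, so $H=0$ and
$$
\sum_{j\ne i}\Big(\frac{\mu_j}{m_j}\Big)^2=\Big(\sum_{j\ne i}\frac{\mu_j}{m_j}\Big)^2 .
$$
Group the factors of $\det(\mu-B(\xi))$ by multiplicity. This shows that the displayed equation is a polynomial identity on $\N_0$, and that $\sum\mu_j/m_j$ is a linear form. So $B(\xi)$ vanishes on a hyperplane, and $B(\xi)=\ip\xi{\xi_0}B(\xi_0)$ for a unit normal field $\xi_0$.

As $B(\xi_0)$ is invertible and $\dim F\ge2$, the Codazzi equation implies that $\xi_0$ is parallel. Hence $F$ is a hypersurface of a great subsphere. Its unit normal $\xi_0$ describes a minimal Dupin hypersurface of that subsphere, with the three nonzero principal curvatures $-1/\mu_j(\xi_0)$. A cone has a zero principal curvature, so this hypersurface is isoparametric by the case $g=3$. Thus the $\mu_j$ are constant along horizontal curves, and no index other than $i$ is active.
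\end{proof}

\section{CMC and CLC Dupin with arbitrary $g$}\label{sclc}

\begin{Prop}\label{pclc}
Assume CLC, and let $i$ be active. Then $\la_i=H/n$, and the ratios of the $\mu_j$ are constant. In particular, at most one index is active.
\end{Prop}

\begin{proof}
The ratios $(\mu_j-\mu_k)/(\mu_j-\mu_l)$ are Lie curvatures. So $\mu_j=\vp+a_j\psi$ with functions $\vp,\psi$ and distinct real constants $a_j$ satisfying $\sum m_ja_j=0$. From $\tr B$ and $\tr B^2$ we see that $\vp$ and $\psi^2$ are real polynomials on each leaf. For $\rho=\vp/\psi$, (\ref{basic}) becomes
\begin{equation}\label{rho}
c\,\psi=\sum_{j\ne i}\frac{m_j}{\rho+a_j}.
\end{equation}

Suppose that $c\not\equiv0$. Choose a circle (\ref{Bz}) on which $c\ne0$ and the $\mu_j$ are not all constant. Then $\rho$ is a nonconstant meromorphic function on the compact Riemann surface of $\psi(z)$, so it takes each value $-a_j$. By (\ref{rho}), $\psi$ has a pole at such a point, which therefore lies over $z=0$ or $z=\infty$. The function $\rho^2$ is rational in $z$ and real on $|z|=1$, so its values at $0$ and $\infty$ are conjugate. Hence all the $a_j^2$ are equal. This is impossible for $g-1\ge3$ distinct numbers.

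Thus $c=0$, and (\ref{rho}) shows that $\rho$ is constant.
\end{proof}

\section{The cones and the tubes}\label{sproof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Suppose that $M$ is not isoparametric, so that $g\ge3$. By Propositions \ref{pactive} and \ref{pclc}, exactly one index $i$ is active. No index moves $i$, so $\la_i=\cot r$ is constant. We orient $M$ so that $0<r\le\pi/2$.

The horizontal derivatives of the functions $\tr B(\xi)^d$ vanish on $M$. They are polynomial in $\xi$, so they vanish on the whole normal bundle. Thus the focal submanifold $F$ has constant principal curvatures.

Choose $\fa$ as in Fact 1, containing a point of $M$ and its focal point $y_0$. Let $\Sigma$ be the set of roots with $\al(y_0)\ne0$. On the sphere
$$
S=\{x\in\fa\mid |x|=1,\ \ip x{y_0}=\cos r\}
$$
put $f_\al=\al(x)/\al(y_0)$ for $\al\in\Sigma$. These are $g-1$ distinct nonzero affine functions, all with mean value $\cos r$. The principal curvatures of the tube are $\cot r$ and $\cot r-1/(f_\al\sin r)$. Hence
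\begin{equation}\label{Htube}
H=n\cot r-\frac1{\sin r}\sum_{\al\in\Sigma}\frac{m_\al}{f_\al}.
\end{equation}
Since $M$ is not isoparametric, $\dim S\ge1$. The sum in (\ref{Htube}) is constant on an open part of $S$, and so on the complexification of $S$.

\smallskip
{\em Case $r=\pi/2$.} The $f_\al$ are linear forms on $\fa\cap y_0^\perp$. The sum in (\ref{Htube}) is odd, so it vanishes and $H=0$. For the poles to cancel, each $f_\al$ must be proportional to another. If $g\le4$, all of them are therefore proportional. Under CLC the same follows from Proposition \ref{pclc}.

So $\Sigma$ spans a plane $\fb$ containing $y_0$. The reflection in any other root fixes $y_0$ and permutes $\Sigma$ up to scale. Hence $\fb$ is $W$-invariant. By Fact 2, $F$ belongs to a family of isoparametric hypersurfaces and their focal manifolds in the unit sphere of a subspace $U$. Its tube of radius $\pi/2$ is locally the cone over a member $M_0$ of this family. Since $M$ is a minimal hypersurface and is not isoparametric, $M_0$ is a minimal hypersurface, it is not totally geodesic, and $U^\perp\neq0$. This is (II).

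Conversely, such a cone has the principal curvatures $0$ and $\kappa_j/|x'|$, where the $\kappa_j$ are those of $M_0$. So it is minimal and Dupin. By M\"unzner's formula for the $\kappa_j$ \cite{Mu}, one of them vanishes exactly when $M_0$ has three principal curvatures. This gives the stated values of $g$.

\smallskip
{\em Case $r<\pi/2$.} No two $f_\al$ are proportional, since they have the same nonzero mean. By Proposition \ref{pclc}, $M$ does not have CLC, so $g\le4$.

Each component of the complex zero set of a nonconstant $f_\al$ must lie in the zero set of another $f_{\al'}$. It is then the complexification of a real affine subspace of dimension $\dim S-1$ contained in $S$. Thus $S$ is a circle and all the zeros are real. Two distinct lines share at most one point, and they cannot both be tangent to $S$ there. So each nonconstant $f_\al$ has two simple zeros, shared with two different roots. It follows that $\Sigma=\{\al_1,\al_2,\al_3\}$, and that the lines $f_{\al_j}=0$ are the sides of a triangle inscribed in $S$. The sum in (\ref{Htube}) tends to $0$ at infinity, so $H=n\cot r$.

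Let $u_j$ be the vertex opposite to the side $f_{\al_j}=0$, and let $d_j$ be the squared length of that side. Write $x=\sum t_ju_j$. Then $S$ is given by
$$
t_1+t_2+t_3=1,\qquad d_1t_2t_3+d_2t_3t_1+d_3t_1t_2=0,
$$
and $f_{\al_j}=t_j/t_j(y_0)$. So the sum in (\ref{Htube}) vanishes on $S$ exactly when the numbers $m_{\al_j}t_j(y_0)$ are proportional to the $d_j$. The point $\cos r\,y_0$ is the circumcenter, whose barycentric coordinates are proportional to $d_1(d_2+d_3-d_1)$ and its cyclic permutations. Therefore CMC is equivalent to
\begin{equation}\label{triangle}
m_{\al_1}(d_2+d_3-d_1)=m_{\al_2}(d_3+d_1-d_2)=m_{\al_3}(d_1+d_2-d_3).
\end{equation}

The reflections of $W$ fixing $y_0$ permute the sides of the triangle, so there are $0$, $1$ or $3$ of them. Thus $W$ has rank three and $3$, $4$ or $6$ mirrors, and in the last case it contains $A_2$. There are three possibilities. In each, $F$ is identified by Fact 2, and $\sin r$ is the circumradius.

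\begin{enumerate}
\item $W=A_1\times A_1\times A_1$. The $u_j$ are orthonormal, $d_j=2$, and $\sin^2r=2/3$. Condition (\ref{triangle}) says that the three multiplicities agree. This is the first row of the table.
\item $W=A_1\times A_2$. Let $\al_1$ be the root of $A_1$. Then $u_1\perp u_2,u_3$. The vectors $u_2,u_3$ lie on two mirrors of $A_2$ and are exchanged by the third, so they make the angle $2\pi/3$. Hence $(d_1,d_2,d_3)=(3,2,2)$ and $\sin^2r=4/5$. Condition (\ref{triangle}) reads $m_{\al_1}=3m_{\al_2}=3m_{\al_3}$. Since $\ip{y_0}{u_1}=1/\sqrt5$, this is the second row.
\item $W=A_3$. The point $y_0$ is fixed by $A_2$, so $F=\F P^3$. The $u_j$ are three vertices of a regular tetrahedron, $d_j=8/3$, and $\sin^2r=8/9$. Condition (\ref{triangle}) holds automatically. This is the third row.
\end{enumerate}

Conversely, these tubes are CMC by (\ref{triangle}). They are Dupin because $\cot r$ is constant and the other principal curvatures are constant along horizontal curves.
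\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
Apply Theorem \ref{tmain} to a connected open set on which there are $g$ distinct principal curvatures. If this set is isoparametric, so is $M$ by analyticity. In (iii) and (iv), the cones are excluded by the value of $g$, and the tubes by their mean curvature or Lie curvature.

On a cone or a tube, the leaves of the constant principal curvature are totally geodesic. Through each point there is a great circle of such a leaf on which $\tr A^2$ is a meromorphic function of arc length with a real pole. For a tube it is the circle $S$, and for a cone it is a great circle meeting $U^\perp$. So $\tr A^2$ is not constant, which proves (ii) by the Gauss equation. If $M$ is complete, $\tr A^2$ is analytic along every entire geodesic and cannot have such a pole. This proves (i).
\end{proof}

\begin{Rem}
The list in Theorem \ref{tmain} is not complete for $g\ge5$ without CLC. Take the action of $SO(k)\times SO(k)$ on the real $k\times k$ matrices, $k\ge3$, with $y_0$ of rank one and $r=\pi/2$. The $f_\al$ are $\pm x_1,\dots,\pm x_{k-1}$, so (\ref{Htube}) gives a minimal Dupin hypersurface with $g=2k-1$. It lies in the variety $\det=0$, whose minimality is known \cite{Tk}.
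\end{Rem}

\section{Problems}

Two questions remain, which we have answered only when $g\le4$ or CLC holds.

\smallskip\noindent
{\bf Problem 1.} {\em Is every closed CMC weak Dupin hypersurface of $S^{n+1}$ isoparametric?}

\smallskip\noindent
{\bf Problem 2.} {\em Is every piece of a Dupin hypersurface with CMC and CSC isoparametric?}

\end{document}
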